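\documentclass[a4paper,leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\newcommand{\HD}{\operatorname{H-dim}}

\begin{document}

\title{Cantor Julia sets of dimension two by an area count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yang's theorem that a cubic polynomial can have a Cantor Julia set of Hausdorff dimension two. It uses neither parabolic implosion nor the Branner--Hubbard description of the parameter space. The dimension estimate comes from Koebe's theorem and a comparison of areas.
\end{abstract}

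\maketitle

\section{Introduction}

When every critical point of a polynomial escapes to infinity, its Julia set is a Cantor set of Hausdorff dimension less than two. Branner and Hubbard \cite{BH92} determined which cubic polynomials with a bounded critical orbit still have Cantor Julia sets, and showed that these sets have zero area. Yang \cite{Yan21} proved that they can nevertheless have full dimension.

\begin{mainthm}[Yang]
The Julia set of a cubic polynomial can be a Cantor set of Hausdorff dimension two.
\end{mainthm}

Yang's proof combines three substantial results: the Branner--Hubbard classification of components in parameter slices, McMullen's universality theorem \cite{McM00a}, and Shishikura's dimension estimate \cite[Theorem 2]{Shi98}, which is obtained from two successive parabolic implosions. One can shorten the deduction by quoting the extension of Shishikura's theorem to arbitrary bifurcation loci in \cite{McM00a}, but the dimension then still comes from implosion. See \cite{HXY26} for a recent application of Yang's theorem.

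The proof below uses none of these three results. Apart from classical function theory and the elements of iteration \cite{Mil06}, it needs only the fact that parameters with an indifferent cycle are dense in a bifurcation locus. We work in the family
\begin{equation}\label{equ:family}
f_t(z)=t+100z^2(1-z),\qquad |t|<1/2,
\end{equation}
and show that a generic parameter in its bifurcation locus has the required properties (Theorem \ref{thm:generic}).

Here is the idea. Near a parabolic point whose multiplier has order $q$, a suitable iterate moves the points of a disk of radius $r$ by only $O(r^{q+1})$. Perturb the map so that the filled Julia set has zero area, fix a puzzle piece $Q$ away from the cycle, and consider the domains of first entry to $Q$. Each is disjoint from its images, so those that meet our disk have diameter $O(r^{q+1})$. On the other hand, almost every orbit escapes, and on its way out it passes within a bounded distance of $Q$. By Koebe's theorem, the squared diameters of these domains therefore add up to at least a constant times $r^2$. Hence
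\[
\sum(\diam)^\delta\ \ge\ \mathrm{const}\cdot r^2\,r^{(q+1)(\delta-2)},
\]
which is large for small $r$ when $\delta<2q/(q+1)$. This produces an iterated function system of dimension at least $\delta$, which survives perturbation. Baire's theorem finishes the proof.

Several ingredients are borrowed. The puzzle is that of \cite{BH92}, and the degree bound for first entry maps is standard in puzzle theory. The use of persistent iterated function systems together with Baire's theorem follows \cite{Shi98}. The exponent $2q/(q+1)$ occurs in McMullen's study of rank two parabolic limits \cite{McM00b}; see also \cite{HS01}. Bishop and Jones \cite{BJ97} used zero area to bound sums over Whitney squares from below, and Avila and Lyubich \cite{AL08} related areas of escaping sets to Poincar\'e series. The step we believe to be new is Proposition \ref{prop:key}, which replaces the implosion. It relies on the escaping critical point, and we make no claim about Shishikura's theorem for quadratic polynomials.

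\vskip0.2cm
\textit{Organization of the article}. In \S\ref{sec:slice} we set up the puzzle and find two dense sets of parameters. In \S\ref{sec:dim} we prove the dimension estimate and the Main Theorem. In \S\ref{sec:higher} we treat higher degrees.

\section{A slice of cubic polynomials and its puzzle}\label{sec:slice}

Write $\D(a,r)$ for the open disk with center $a$ and radius $r$, and put
\[
T=\D(0,\tfrac12),\quad U=\D(0,4),\quad V=\D(0,2),\quad
\Delta_0=\D(0,\tfrac14),\quad \Delta_1=\D(1,\tfrac14).
\]
Let $f=f_t$ be given by \eqref{equ:family} with $t\in T$, and let $K=K_t$ be its filled Julia set. The letters $c$ and $C$ denote positive constants that may change from line to line.

On $\partial\Delta_0\cup\partial\Delta_1$ we have $|100z^2(1-z)|>9/2$. By Rouch\'e's theorem, each point of $\overline U$ has two preimages in $\Delta_0$ and one in $\Delta_1$. Also $|f(z)|\ge2|z|$ for $|z|\ge4$. Thus
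\[
f^{-1}(\overline U)\subset\Delta_0\cup\Delta_1\subset V,
\qquad K=\bigcap_{n\ge0}f^{-n}(U).
\]
The critical points are $0$ and $2/3$, and the second escapes because $|f(2/3)|>14$. The set
\[
B=\{t\in T:0\in K_t\}
\]
is closed in $T$, contains $0$, and lies in $\Delta_0$ since $f(0)=t$. So $\partial B$ is a nonempty compact subset of $T$. It is the set where the functions $\xi_n(t)=f_t^n(0)$ fail to form a normal family.

Let $\psi:U\to\Delta_1$ be the inverse branch of $f$. By the Schwarz lemma, the sets $Q_m=\psi^m(U)$ shrink to a repelling fixed point $\beta(t)$. As $\Delta_1$ contains no critical value, there are also two inverse branches $\chi_\pm:\Delta_1\to\Delta_0$, with disjoint images. All of these depend holomorphically on $t\in T$.

Now let $t\in B$. The set $P$ of critical values of the iterates of $f$ lies in $K\cup\{|z|>14\}$, so it misses the annulus $2\le|z|\le8$. A \textit{piece of depth $n$} is a component $W$ of $f^{-n}(U)$. Its \textit{degree} is that of $f^n:W\to U$, and it is \textit{univalent} if this degree is one. Since $P$ misses $\partial U$, the pieces of depth $n$ are Jordan domains with disjoint closures, and they move continuously with $t\in B$. Each piece of depth $n+1$ is compactly contained in one of depth $n$, so any two pieces are nested or disjoint. The map $f$ sends a piece of depth $n+1$ onto a piece of depth $n$, with degree two if the former contains $0$ and degree one otherwise. The sets $Q_m$ are univalent pieces of depth $m$, and
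\[
E_\pm=\chi_\pm(Q_1)
\]
are two disjoint univalent pieces of depth two.

Put $\rho_n(y)=1/|(f^n)'(y)|$. Let $\gamma$ be a path of length at most $\ell$ that stays at distance at least $\kappa$ from $P$. The inverse branches of $f^n$ are univalent on the disks of radius $\kappa$ centered on $\gamma$. Cut $\gamma$ into arcs of length at most $\kappa/2$ and apply Koebe's distortion theorem to each. For any two points $y,y'$ on one lift of $\gamma$ by $f^n$, this gives
\begin{equation}\label{equ:koebe}
\rho_n(y')\ge c\,\rho_n(y),\qquad |y'-y|\le C\rho_n(y),
\end{equation}
with constants depending only on $\ell$ and $\kappa$.

\begin{lema}\label{lema:size}
Let $t\in B$, let $W$ be a piece of depth $n$ and degree at most $d$, and let $y\in\partial W$. Then
\[
\area\big(W\setminus f^{-n-1}(U)\big)\ge c\,\rho_n(y)^2,
\qquad c\,\rho_n(y)\le\diam W\le C_d\,\rho_n(y),
\]
where $c$ is absolute and $C_d$ depends only on $d$.
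\end{lema}

\begin{proof}
Let $x=f^n(y)\in\partial U$. The inverse branch of $f^n$ sending $x$ to $y$ is univalent on $\D(x,2)$. As this disk misses $V$, the branch maps $\D(x,1)\cap U$ into $W\setminus f^{-n-1}(U)$. Koebe's theorem gives the area bound, and hence the lower bound on the diameter. The curve $\partial W$ is a lift of $\partial U$ traversed at most $d$ times, so \eqref{equ:koebe} gives the upper bound.
\end{proof}

The pieces of any one depth cover $K$. Consequently, for the parameters in the next proposition, $K$ is totally disconnected and has zero area.

\begin{prop}\label{prop:small}
For a dense set of $t\in\partial B$, the sum of $(\diam W)^2$ over all pieces $W$ is finite.
\end{prop}

\begin{proof}
Take a disk in $T$ that meets $\partial B$. By Montel's theorem, the functions $\xi_n$ cannot all avoid the two distinct holomorphic functions $\chi_\pm(\beta)$ there. So the disk contains a parameter $t$ with $\xi_N(t)=\beta(t)$ for some $N$.

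This $t$ lies in $\partial B$. Otherwise a disk around $t$ lies in $B$, and each $\xi_n$ with $n\ge N$ maps it into $\Delta_0\cup\Delta_1$, hence into $\Delta_1$ by connectedness. Then $\xi_N=\beta$ on that disk and so on all of $T$, contradicting $B\ne T$.

Let $W$ be a piece of depth $n$ for this $t$. If $0\in f^j(W)$, then for $j+N\le i<n$ the piece $f^i(W)$ contains $\beta$, so it lies in $\Delta_1$ and misses $0$. Thus $W$ has degree at most $2^N$, and Lemma \ref{lema:size} gives
\[
(\diam W)^2\le C\area\big(W\setminus f^{-n-1}(U)\big),
\]
with $C$ depending only on $N$. As $W$ ranges over all pieces, the sets on the right are pairwise disjoint subsets of $U$.
\end{proof}

We use the following part of the theorem of Ma\~n\'e--Sad--Sullivan and Lyubich (see \cite[Theorem 4.2]{McM94}). \textit{In a holomorphic family with holomorphically marked critical points, the set where some critical orbit fails to be normal is the closure of the set of parameters having a non-persistent indifferent cycle.}

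\begin{lema}\label{lema:parabolic}
Given $q_0$, there is a dense set of $t\in\partial B$ for which some iterate $f_t^p$ has a fixed point whose multiplier is a root of unity of order at least $q_0$.
\end{lema}

\begin{proof}
Let $R_p(t,\mu)=\prod\big(\mu-(f_t^p)'(z)\big)$, the product being over the fixed points $z$ of $f_t^p$ with multiplicity. This is a polynomial in $t$ and $\mu$. For $t\in T\setminus B$ both critical points escape, so all cycles are repelling. Hence $R_p(\cdot,\mu)\not\equiv0$ when $|\mu|=1$, and no indifferent cycle is persistent. By the theorem just quoted, $\partial B$ is the closure of the set of $t_1\in T$ with $R_p(t_1,\mu_1)=0$ for some $p$ and some $|\mu_1|=1$. By Hurwitz's theorem, $R_p(\cdot,\mu)$ has a zero near $t_1$ whenever $\mu$ is near $\mu_1$. Choose $\mu$ to be a root of unity of large order.
\end{proof}

\section{Hausdorff dimension near parabolic parameters}\label{sec:dim}

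In this section we prove the following form of the Main Theorem.

\begin{thm}\label{thm:generic}
For a residual set of $t\in\partial B$, the Julia set of $f_t$ is a Cantor set of zero area and Hausdorff dimension two.
\end{thm}

We begin with the usual lower bound for an iterated function system (compare \cite[Lemma 2.2]{Shi98}).

\begin{lema}\label{lema:ifs}
There is an absolute constant $c_0>0$ with the following property. Let $t\in B$ and $\delta>0$, and let $W_j$ be pairwise disjoint univalent pieces of positive depth with $\sum_j(c_0\diam W_j)^\delta>1$. Then $\HD K_s\ge\delta$ for all $s\in T$ near $t$.
\end{lema}

\begin{proof}
We may assume that the family is finite. The inverse branch $\varphi_j:U\to W_j$ extends univalently to $\D(0,8)$, since $P$ misses $2\le|z|\le8$. By Koebe's theorem,
\[
b_j:=\inf_{z\ne w\in\overline V}\frac{|\varphi_j(z)-\varphi_j(w)|}{|z-w|}\ge c_0\diam W_j
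\]
for an absolute constant $c_0$. So the sets $\varphi_j(\overline V)$ are disjoint compact subsets of $V$, and $\sum b_j^\delta>1$. The branches and both of these properties persist for $s$ near $t$.

Fix such an $s$, and let $a>0$ be the least distance between two of the sets $\varphi_j(\overline V)$. For each sequence of indices $\omega$, pick a point
\[
\pi(\omega)\in\bigcap_n\varphi_{\omega_1}\circ\dots\circ\varphi_{\omega_n}(\overline V)\subset K_s.
\]
If $\omega$ and $\omega'$ first differ at place $n+1$, then $|\pi(\omega)-\pi(\omega')|\ge a\,b_{\omega_1}\cdots b_{\omega_n}$. Give the sequences the product probability measure with weights $b_j^\delta/\sum_i b_i^\delta\le b_j^\delta<1$. For any $Y\subset\C$, the set $\pi^{-1}(Y)$ then has outer measure at most $(\diam Y/a)^\delta$, as one sees from the longest common prefix of its elements. So every countable cover $(Y_i)$ of $K_s$ has $\sum(\diam Y_i)^\delta\ge a^\delta$.
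\end{proof}

In the next two statements, $t\in B$ and $k>m\ge2$, and \textit{all constants depend only on $m$}. Put
\[
S=\overline U\setminus f^{-m}(U).
\]
This is a closed disk with finitely many Jordan domains removed, whose closures are disjoint and lie in $U$. So $S$ is connected. It contains $U\setminus f^{-1}(U)$ and the boundary of every piece of depth at most $m$.

\begin{lema}\label{lema:pull}
Let $W$ be a piece of depth $n$, and let $y\in\overline W$ satisfy $f^n(y)\in S$. Then:
\begin{enumerate}
\item[(a)] $\rho_n(y)\le C|f^k(y)-y|$;
\item[(b)] for each piece $E$ of depth at most $m$, some component $W'\subset W$ of $f^{-n}(E)$ satisfies $\dist(y,W')\le C\rho_n(y)$ and $\diam W'\ge c\,\rho_n(y)$.
\end{enumerate}
\end{lema}

\begin{proof}
Let $L\ge1$ bound $|(f_t^j)'|$ on $\overline U$ for all $j\le m$ and $t\in T$. We have $|f^m|\ge4$ on $S$ and $|f^m|<2$ on $K$. Hence $\dist(S,P)\ge\kappa:=2/L$. Put $x=f^n(y)$.

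(a) Let $\varphi$ be the inverse branch of $f^n$ on $\D(x,\kappa)$ with $\varphi(x)=y$. Since $k>m$, we have $|f^k(x)|\ge8$. So $f^n(f^k(y))=f^k(x)$ lies outside $\D(x,\kappa)$, and $f^k(y)$ lies outside the image of $\varphi$. By Koebe's one-quarter theorem, $|f^k(y)-y|\ge\kappa\rho_n(y)/4$.

(b) Join $x$ to a point of $\partial E$ by a shortest chain of points of $S$ with steps at most $\kappa/2$. The points of even index are more than $\kappa/2$ apart, so the number of steps is bounded in terms of $\kappa$. The polygonal path through the chain has bounded length, lies in $\overline U$, and stays at distance at least $\kappa/2$ from $P$. Its lift starting at $y$ stays in $\overline W$ and ends at a boundary point $y'$ of a component $W'\subset W$ of $f^{-n}(E)$. If $E$ has depth $j$, then Lemma \ref{lema:size} gives
\[
\diam W'\ge c\,\rho_{n+j}(y')\ge(c/L)\,\rho_n(y').
\]
Both assertions now follow from \eqref{equ:koebe}.
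\end{proof}

\begin{prop}\label{prop:key}
Suppose that $\area K=0$, and that the orbit of a point $z_*\in K$ avoids $Q_m$. Suppose also that
\[
|f^k(z)-z|\le\eta\quad\text{on }\D(z_*,2r),
\]
where $r\le1$ and $\eta/r$ is sufficiently small in terms of $m$. Then there are pairwise disjoint univalent pieces $W^*$ of positive depth such that
\[
\sum(\diam W^*)^\delta\ge c\,r^2\eta^{\delta-2}\qquad\text{for }0<\delta<2.
\]
\end{prop}

\begin{proof}
Among the pieces that some iterate $f^n$, $n\ge0$, maps onto $Q_m$, call the maximal ones \textit{entry pieces}. They are pairwise disjoint. Let $\mathcal W$ be the family of those that meet $\D(z_*,2r)$.

\smallskip
\textit{Step 1. An entry piece $W$ has degree at most two, and contains a univalent piece $W^*$ of positive depth with $\diam W^*\ge c\diam W$.}

Let $f^n(W)=Q_m$. The pieces $W,f(W),\dots,f^n(W)$ are pairwise disjoint. Indeed, if $f^i(W)$ met $f^j(W)$ with $i<j\le n$, it would be contained in it. Then $W$ would lie in a component of $f^{-(n-j+i)}(Q_m)$, contradicting maximality. So at most one of these pieces contains $0$. As $Q_m$ is univalent, $f^{n+m}:W\to U$ has degree at most two, and so at most one critical value.

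One of $E_+$ and $E_-$ misses that value, and its preimage components in $W$ are univalent pieces. Apply Lemma \ref{lema:pull}(b) to this piece, with any $y\in\partial W$. We obtain a univalent piece $W^*\subset W$ with $\diam W^*\ge c\,\rho_{n+m}(y)$. By Lemma \ref{lema:size}, $\rho_{n+m}(y)\ge c\diam W$.

\smallskip
\textit{Step 2. Every $W\in\mathcal W$ has $\diam W\le C\eta$.}

The piece $W$ meets $\D(z_*,2r)$ and does not contain $z_*$, so this disk contains a point $y\in\partial W$. If $W$ has depth $N$, then Step 1 and Lemmas \ref{lema:size} and \ref{lema:pull}(a) give
\[
\diam W\le C\rho_N(y)\le C|f^k(y)-y|\le C\eta.
\]

\smallskip
\textit{Step 3. Every $y\in\D(z_*,r)\setminus K$ lies within $C\diam W$ of some $W\in\mathcal W$.}

Note that $y\in U$, because $z_*\in V$ and $r\le1$. Let $n$ be the last time at which $f^n(y)\in U$. Then $f^n(y)\in S$. Apply Lemma \ref{lema:pull}(b) with $E=Q_m$, and let $W$ be the entry piece containing the resulting $W'$. Then
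\[
\dist(y,W)\le C\rho_n(y)\le C\diam W.
\]
By Lemma \ref{lema:pull}(a), we also have $\dist(y,W)\le C\eta<r$. So $W\in\mathcal W$.

\smallskip
Since $K$ has zero area, Step 3 shows that disks of radius $C\diam W$, one for each $W\in\mathcal W$, cover almost all of $\D(z_*,r)$. Comparing areas, and then using Steps 2 and 1, we obtain
\[
r^2\le C\sum_{W\in\mathcal W}(\diam W)^2
\le C\eta^{2-\delta}\sum_{W\in\mathcal W}(\diam W)^\delta
\le C\eta^{2-\delta}\sum_{W\in\mathcal W}(\diam W^*)^\delta. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic} and the Main Theorem]
Fix $0<\delta<2$, and let $O_\delta$ be the interior of $\{t\in T:\HD K_t\ge\delta\}$. We first show that $O_\delta\cap\partial B$ is dense in $\partial B$. By Lemma \ref{lema:parabolic}, it suffices to approximate a parameter $t_0\in\partial B$ for which $g=f_{t_0}^p$ has a fixed point $z_0$ with multiplier $\lambda$ of order $q$, where
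\[
q\ge2\quad\text{and}\quad(q+1)(2-\delta)>2.
\]

Write $g^q(z)=z+a(z-z_0)^{j+1}+\cdots$ with $a\ne0$ and $j\ge1$. Comparing coefficients in $g\circ g^q=g^q\circ g$ gives $\lambda a=a\lambda^{j+1}$, so $j\ge q$. The cycle of $z_0$ does not contain the repelling fixed point $\beta(t_0)$, so it misses $\overline{Q}_m$ for some $m\ge2$. Fix this $m$ and put $k=pqm$. There is a constant $M$ such that, for all small $r$,
\begin{equation}\label{equ:slow}
\sup_{z\in\D(z_0,3r)}|f_{t}^k(z)-z|<Mr^{q+1}
\end{equation}
holds at $t=t_0$.

Given such an $r$, use Proposition \ref{prop:small} to choose $t\in\partial B$ with $\area K_t=0$. If $t$ is close enough to $t_0$, then \eqref{equ:slow} still holds, and $f_t^p$ has a fixed point $z_*\in\D(z_0,r)$ whose orbit under $f_t$ avoids $Q_m$. Proposition \ref{prop:key}, with $\eta=Mr^{q+1}$, gives disjoint univalent pieces with
\[
\sum(\diam W^*)^\delta\ge c\,M^{\delta-2}\,r^{\,2-(q+1)(2-\delta)}.
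\]
Here $c$ and $M$ are independent of $r$ and $t$, and the exponent of $r$ is negative. So Lemma \ref{lema:ifs} gives $t\in O_\delta$ once $r$ is small. Since $t$ can be taken arbitrarily close to $t_0$, the density follows.

Next let $\sigma_n(t)$ be the sum of $(\diam W)^2$ over the pieces of depth $n$. It is continuous on $B$. By Proposition \ref{prop:small}, the sets
\[
G_i=\{t\in\partial B:\sigma_n(t)<1/i\text{ for some }n\}
\]
are open and dense in $\partial B$. By Baire's theorem, $\bigcap_{i\ge1}(G_i\cap O_{2-1/i})$ is a dense $G_\delta$ subset of $\partial B$, and in particular is nonempty.

For $t$ in this set, $\HD K_t=2$ and $\inf_n\sigma_n(t)=0$. The latter implies that $K_t$ has zero area and is totally disconnected. Having no interior, $K_t$ equals the Julia set, which is perfect. It is therefore a Cantor set.
\end{proof}

\section{Polynomials of higher degree}\label{sec:higher}

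The same argument gives Yang's extension to higher degrees \cite[\S4]{Yan21}.

\begin{thm}
In every degree $d\ge3$, some polynomial has a Cantor Julia set of zero area and Hausdorff dimension two.
\end{thm}

\begin{proof}
Take $f_t(z)=t+Az^2(1-z^{d-2})$ with $t\in T$. Choose disks $\Delta_0,\dots,\Delta_{d-2}$ of radius at most $1/4$ with disjoint closures, where $\Delta_0$ is centered at $0$, $\Delta_1$ at $1$, and the others at the remaining $(d-2)$-th roots of unity. For large $A$, each point of $\overline U$ has two preimages in $\Delta_0$ and one in each other disk. Moreover, the values of $f_t$ at its nonzero critical points have modulus greater than $14$, and $|f_t(z)|\ge2|z|$ for $|z|\ge4$. Sections \ref{sec:slice} and \ref{sec:dim} use no other property of the formula \eqref{equ:family}. They apply with $\Delta_0\cup\Delta_1$ replaced by the union of all the disks.
\end{proof}

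\begin{thebibliography}{McM00b}

\bibitem[AL08]{AL08} A. Avila and M. Lyubich, \textit{Hausdorff dimension and conformal measures of Feigenbaum Julia sets}, J. Amer. Math. Soc. \textbf{21} (2008), 305--363.

\bibitem[BH92]{BH92} B. Branner and J. H. Hubbard, \textit{The iteration of cubic polynomials. Part II: Patterns and parapatterns}, Acta Math. \textbf{169} (1992), 229--325.

\bibitem[BJ97]{BJ97} C. J. Bishop and P. W. Jones, \textit{Hausdorff dimension and Kleinian groups}, Acta Math. \textbf{179} (1997), 1--39.

\bibitem[HS01]{HS01} S.-M. Heinemann and B. O. Stratmann, \textit{Hausdorff dimension 2 for Julia sets of quadratic polynomials}, Math. Z. \textbf{237} (2001), 571--583.

\bibitem[HXY26]{HXY26} X. He, Y. Xiao and F. Yang, \textit{Rational maps with Cantor bubble Julia sets}, arXiv:2604.20096.

\bibitem[McM94]{McM94} C. T. McMullen, \textit{Complex Dynamics and Renormalization}, Ann. of Math. Studies 135, Princeton Univ. Press, 1994.

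\bibitem[McM00a]{McM00a} C. T. McMullen, \textit{The Mandelbrot set is universal}, in: The Mandelbrot Set, Theme and Variations, Cambridge Univ. Press, 2000.

\bibitem[McM00b]{McM00b} C. T. McMullen, \textit{Hausdorff dimension and conformal dynamics II: Geometrically finite rational maps}, Comment. Math. Helv. \textbf{75} (2000), 535--593.

\bibitem[Mil06]{Mil06} J. Milnor, \textit{Dynamics in One Complex Variable}, 3rd ed., Ann. of Math. Studies 160, Princeton Univ. Press, 2006.

\bibitem[Shi98]{Shi98} M. Shishikura, \textit{The Hausdorff dimension of the boundary of the Mandelbrot set and Julia sets}, Ann. of Math. \textbf{147} (1998), 225--267.

\bibitem[Yan21]{Yan21} F. Yang, \textit{Cantor Julia sets with Hausdorff dimension two}, Int. Math. Res. Not. (2021); arXiv:1802.01063.

\end{thebibliography}

\end{document}
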